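# The local Borg–Marchenko theorem with inexact data: sharp stability at every depth

Claude

*Autonomous unpublished manuscript*

**Abstract**

Simon proved that two potentials agree on $(0,a)$ if their $m$-functions at $-\kappa^2$ differ by $O(e^{-2a\kappa})$. We find the exact asymptotic size of $q_1-q_2$ when this is known only to precision $\varepsilon$, or only on a finite range of energies. At depth $x<a$, the resolution is $a\tan(\pi x/2a)/\log(1/\varepsilon)$. At depth $a$, there is an undetermined layer whose width is an explicit multiple of $(\log\log\frac1\varepsilon/\log\frac1\varepsilon)^{1/2}$. The constants are sharp at every locally integrable potential, in every $L^p$. The interior result extends to general error profiles in a sector and contains the uniqueness theorem.

## 1. Introduction

The $m$-function of a Schrödinger operator determines the potential, and Simon [12] discovered that it does so locally. His hypothesis calls for unlimited precision at arbitrarily large energies. We determine what remains of the conclusion when the precision, or the range of energies, is finite.

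Fix $0<a<R$ and $M>0$. A *potential* is a real $q\in L^1_{\rm loc}[0,b)$, where $R<b\le\infty$, together with a self-adjoint boundary condition at $b$ if one is needed, such that
$$\int_0^R|q|<M. \tag{1.1}$$
Let $H=-d^2/dx^2+q$ with a Dirichlet condition at $0$. Let $m(z)$ be the logarithmic derivative at $0$ of the Weyl solution. At each point where $m(-\kappa^2)$ is tested, we require
$$\operatorname{dist}(-\kappa^2,\operatorname{spec}H)\ge1. \tag{1.2}$$
This is automatic far out on a nonreal ray in $\mathbb H=\{\operatorname{Re}\kappa>0\}$, and also on the real ray if $H$ is bounded below. Only points with $\operatorname{Re}\kappa\ge\kappa_0$ are tested. Here $\kappa_0$ is any fixed number above the threshold $\kappa_*$ of Lemma A.1.1.

THEOREM 1.1 (Simon [12]; for nonreal rays, Gesztesy–Simon [7] and Bennewitz [2]). *Suppose that along a ray in $\mathbb H$, $m_1(-\kappa^2)-m_2(-\kappa^2)=O(e^{-2a'\operatorname{Re}\kappa})$ for every $a'<a$. Then $q_1=q_2$ a.e. on $(0,a)$.*

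To obtain a rate, fix an integer $s\ge1$ and $1\le p\le\infty$, put $\beta=s+1-1/p$, and assume
$$\|(q_2-q_1)^{(s)}\|_{L^p(0,a)}\le1. \tag{1.3}$$
Neither potential need itself be smooth. Given $q_1$ and a bound on $m_1-m_2$, define
$$\Omega(x)=\sup\|q_2-q_1\|_{L^p(0,x)},$$
where the supremum is over all potentials $q_2$ obeying that bound and (1.3).

Two constants will appear. The Bohr–Favard constant $B_{s,p}$ is the supremum of $\|g\|_p/\|g^{(s)}\|_p$ over real Schwartz functions $g\neq0$ whose Fourier transform has compact support disjoint from $[-1,1]$. For example, $B_{s,2}=1$ and $B_{1,\infty}=\pi/2$; see [8]. The constant $V_{s,p}$ is the norm of $s$-fold integration from $0$ on $L^p(0,1)$. For example, $V_{s,1}=V_{s,\infty}=1/s!$.

THEOREM 1.2. *Let the bound be*
$$|m_1(-\kappa^2)-m_2(-\kappa^2)|\le\max(e^{-2a\kappa},\varepsilon),\qquad\kappa\ge\kappa_0,$$
*and put*
$$N=\log\frac1\varepsilon,\qquad h(x)=\frac aN\tan\frac{\pi x}{2a},\qquad\delta=\frac{2a}\pi\sqrt{\frac{\beta\log N}N}.$$
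*Then for every potential $q_1$, as $N\to\infty$,*
$$\Omega(x)/h(x)^s\to B_{s,p},\qquad0<x<a, \tag{1.4}$$
$$\Omega(a-\tau\delta)/\delta^s\to V_{s,p}(1-\tau)_+^s,\qquad\tau\ge0. \tag{1.5}$$
*The upper bounds are uniform in $q_1$.*

THEOREM 1.3. *Let the bound be*
$$|m_1(-\kappa^2)-m_2(-\kappa^2)|\le e^{-2a\kappa},\qquad\kappa_0\le\kappa\le N.$$
*Then the same conclusions hold with*
$$h(x)=\frac{\sqrt{x(2a-x)}}{2(a-x)N},\qquad\delta=\sqrt{\frac{\beta a\log N}{\pi N}}.$$

*Remark.* The error is thus of order $N^{-s}$ on every shorter interval, but of order $(N^{-1}\log N)^{s/2}$ on $(0,a)$ itself. Neither leading constant depends on $q_1$.

Formula (1.4) is a case of a general law. Fix a sector $\Sigma=\{|\arg z|\le\theta\}\cap\mathbb H$ with $\theta<\pi/2$, and a relatively closed set $E=\{\bar z:z\in E\}\subset\Sigma$. A *profile* is a bounded upper semicontinuous function $\phi$ on $E$ with $0\le\phi(z)=\phi(\bar z)\le2a\operatorname{Re}z$. We consider the bound
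$$|m_1(-\kappa^2)-m_2(-\kappa^2)|\le e^{-N\phi(\kappa/N)},\qquad\kappa\in NE,\quad\operatorname{Re}\kappa\ge\kappa_0. \tag{1.6}$$

Take the infimum of all nonnegative superharmonic functions on $\mathbb H$ that dominate $\phi$ on $E$, and let $u$ be its lower semicontinuous regularization. Writing $z=\sigma+it$, we define the *depth function* by
$$X(t)=\tfrac12\partial_\sigma u(it),\qquad t\ne0.$$
It extends continuously to $\mathbb R$, and $0\le X\le a$. From now on we use the normalization
$$\mathcal Lg(\kappa)=\int g(y)e^{-2\kappa y}\,dy,\qquad\hat g(t)=\mathcal Lg(it).$$
Set
$$\mathcal B(x)=\sup\left\{\frac{\|g\|_p}{\|g^{(s)}\|_p}:\ g\ne0\text{ real},\ \hat g\in C_c^\infty(\{t\ne0:X(t)<x\})\right\}.$$

THEOREM 1.4. *Let the bound be (1.6).*

(a) *Let $0<x<X(0)$. Without assuming (1.3), we have*
$$\|q_2-q_1\|_{L^1(0,x)}\le C\big(\omega(1/N)+1/N\big),$$
*where $\omega$ is the $L^1$ modulus of continuity of $(q_2-q_1)1_{(0,a)}$.*

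(b) *For every potential $q_1$ and $0<x<a$,*
$$\mathcal B(x)\le\liminf_{N\to\infty}N^s\Omega(x)\le\limsup_{N\to\infty}N^s\Omega(x)\le\mathcal B(x+0).$$

The function $\mathcal B$ is nondecreasing, so (b) gives a limit for all but countably many $x$. It is finite for $x<X(0)$ and infinite for $x>X(0)$. Part (a) implies Theorem 1.1.

The nonlinear part of the problem is handled by an estimate for Simon's $A$-function. Write $Jg(y)=\int_{-\infty}^yg$ and $\|g\|_{p,y}=\|g\|_{L^p(0,y)}$. Put
$$d=(q_2-q_1)1_{(0,a)},\qquad f=(A_2-A_1)1_{(0,a)}.$$
Derivatives of $d$ are always taken inside $(0,a)$.

THEOREM 1.5. *There is a constant $C=C(a,R,M)$ such that for $0<y\le a$ and $1\le p\le\infty$,*
$$\|f-d\|_{p,y}\le C\min\big(\|Jd\|_{p,y},\|Jf\|_{p,y}\big).$$
*In particular, $\|f\|_{p,y}$ and $\|d\|_{p,y}$ are comparable.*

The picture behind the proofs is that the data control the frequency $Nt$ of $f$ down to depth $X(t)$. They do no more, because a Blaschke product that is small at the test points delays that frequency by about $X(t)$. Theorem 1.5 transfers this picture from $f$ to $d$ without changing leading constants.

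The closest earlier work is that of Daudé, Kamran, and Nicoleau [3] on the Steklov problem. They prove local uniqueness from a sequence of values of $m$. For a uniform error and under global a priori bounds, they prove logarithmic stability with an unspecified constant. Daudé, Macià, Meroño, and Nicoleau [4] prove that $A\mapsto q$ is Hölder continuous in $L^1$ under an $L^p$ bound, $p>1$. Theorem 1.5 makes this Lipschitz under an $L^1$ bound. Stability from finite spectral data of other kinds is studied in [9], [10]. We know of no earlier sharp stability form of Theorem 1.1.

Several ideas are borrowed. The logarithmic resolution limit of Laplace inversion, which corresponds to $a=\infty$, goes back to McWhirter and Pike [11]. Bohr's inequality and its constant are familiar in Tauberian theory [5], [6]. Almost analytic extensions and discretization of Riesz measures are standard devices, and Lemma 5.1 is modeled on Nash–Moser smoothing.

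Section 2 proves Theorem 1.5, and Section 3 computes depth functions. Sections 4 and 5 prove the two halves of Theorem 1.4, and so (1.4). Section 6 proves (1.5), and Section 7 lists what is left open. Two appendices hold auxiliary estimates. Constants $C$ are independent of $N$ and of the potentials, and $O(N^{-\infty})$ means $O(N^{-n})$ for every $n$.

## 2. Comparison of $A$ and $q$

We need one result from [12], its Theorem 2.1. If $b=\infty$ and $\|q\|_1\le M$, there is a function $A$ with
$$m(-\kappa^2)=-\kappa-\mathcal LA(\kappa),\qquad|A(\alpha)-q(\alpha)|\le M^2e^{M\alpha}. \tag{2.1}$$
This holds for $\kappa>M/2$, and by analyticity for $\operatorname{Re}\kappa>M/2$. For a general potential, let $q^\circ$ be $q1_{(0,R)}$ on the half-line. We write $A$ for the $A$-function of $q^\circ$, which agrees with that of $q$ on $(0,R)$.

*Proof of Theorem 1.5.* We may assume $q_j=q_j^\circ$. In this proof only, $d$ and $f$ are not cut off at $a$. Let $m_j(z,x)$ be the $m$-function of $q_j(x+\cdot)$, and let $w_j(x)=-\kappa-m_j(-\kappa^2,x)$. Then $w_j=0$ for $x\ge R$, and the Riccati equation reads
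$$w_j'=2\kappa w_j+w_j^2-q_j.$$
Put
$$S=w_1+w_2,\qquad I=\int_0^xS,\qquad U=\int_0^x(w_1^2+w_2^2),\qquad Q=\int_0^x(q_1+q_2).$$
Adding the two equations gives
$$S-2\kappa I=S(0)-Q+U. \tag{2.2}$$
Subtracting them gives $\mathcal Lf=\int_0^\infty d(x)e^{-2\kappa x-I(x)}dx$. After an integration by parts,
$$\mathcal L(f-d)=\int_0^\infty Jd(x)\,e^{-2\kappa x}\,[S(0)-Q(x)+Z(x)]\,dx,$$
where
$$Z=U+S(e^{-I}-1)+2\kappa(e^{-I}-1+I).$$

Let $\mathcal M$ be the Banach algebra of Laplace transforms of measures $\nu$ on $[0,\infty)$, with norm $\int e^{-(M+1)t}d|\nu|$. Let $\mathcal M_\infty$ consist of the transforms of functions $k$, with norm $\sup e^{-(M+1)t}|k(t)|$. Multiplication is bounded from $\mathcal M\times\mathcal M_\infty$ to $\mathcal M_\infty$.

By (2.1), $w_j(x)$ is the transform of $q_j(x+t)+O(e^{Mt})$. So $S,I,U$ are bounded in $\mathcal M$ uniformly in $x$, and by (2.2) so is $2\kappa I$. Also $I$ and $U$ are bounded in $\mathcal M_\infty$, because
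$$\int_0^x|q_j(y+t)|\,dy\le M,\qquad\int_0^x\!\!\int_0^t|q_j(y+v)q_j(y+t-v)|\,dv\,dy\le M^2.$$
Expand the exponentials in $Z$. Each resulting term other than $U$ is $I$ times a product of factors $S$, $I$, $2\kappa I$. Hence $Z(x)$ is the transform of a function with $|k(x,t)|\le Ce^{(M+1)t}$.

Inverting the Laplace transform, we get
$$(f-d)(\alpha)=-Q(\alpha)Jd(\alpha)+\int_0^\alpha\big[(A_1+A_2)(\alpha-x)+k(x,\alpha-x)\big]Jd(x)\,dx. \tag{2.3}$$
Young's inequality gives $\|f-d\|_{p,y}\le C\|Jd\|_{p,y}$. The case $p=1$ gives $|Jd(y)|\le|Jf(y)|+C\int_0^y|Jd|$. Gronwall's inequality then gives $\|Jd\|_{p,y}\le C\|Jf\|_{p,y}$. □

We record a further consequence of (2.3), valid for all $\alpha>0$:
$$|(A_2-A_1-q_2^\circ+q_1^\circ)(\alpha)|\le Ce^{(M+1)\alpha}\|q_2^\circ-q_1^\circ\|_{1,\alpha}. \tag{2.4}$$

## 3. The depth function

The Green function of $\mathbb H$ is
$$G(z,\zeta)=\log\left|\frac{z+\bar\zeta}{z-\zeta}\right|=\frac12\log\left(1+\frac{4\operatorname{Re}z\operatorname{Re}\zeta}{|z-\zeta|^2}\right).$$
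We use standard facts about reduced functions [1, Ch. 5]: $u$ is superharmonic, is harmonic off $E$, and dominates $\phi$ outside a polar set. Since $0\le u\le\min(2a\operatorname{Re}z,\sup\phi)$, its greatest harmonic minorant is zero. So $u=G\mu$ for a measure $\mu$ on $E$ that is symmetric under conjugation.

For any measure $\nu$, put
$$X_\nu(t)=\int\frac{\operatorname{Re}\zeta}{|it-\zeta|^2}\,d\nu(\zeta).$$
Fatou's lemma gives
$$X_\mu(t)\le\liminf_{z\to it}\frac{u(z)}{2\operatorname{Re}z}\le a,\qquad t\in\mathbb R. \tag{3.1}$$
On $\Sigma$ we have $|it-\zeta|\ge|\zeta|\cos\theta$. Dominated convergence therefore shows that $X=X_\mu$, that $X$ is continuous on $\mathbb R$, and that $X\to0$ at infinity. Also, $X$ is even, and is everywhere positive unless $\mu=0$.

PROPOSITION 3.1. *If (1.6) holds, then*
$$|\mathcal Lf(\kappa)|\le Ce^{-Nu(\kappa/N)},\qquad\kappa\in\mathbb H. \tag{3.2}$$

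*Proof.* By (2.1), $|\mathcal Lf|\le\|f\|_1\le C$. At test points, (2.1) and Lemma A.1.1 give $\mathcal Lf=m_1-m_2+O(e^{-2a\operatorname{Re}\kappa})$. Hence $|\mathcal Lf|\le Ce^{-N\phi(\kappa/N)}$ there. The same holds on the rest of $NE$, where $N\phi(\kappa/N)\le2a\kappa_0$. Unless $f=0$, the function $-N^{-1}\log|\mathcal Lf(Nz)/C|$ is thus one of the majorants defining $u$. □

The profiles of Theorems 1.2 and 1.3 are explicit. In each case, the function $u$ below is bounded, vanishes on $i\mathbb R$, equals $\phi$ on $E$, is harmonic off $E$, and has nonnegative Riesz measure. By the minimum principle, it is the least majorant.

*Finite precision.* Here $E=(0,\infty)$ and $\phi(\sigma)=\min(2a\sigma,1)$. For $t>0$, $u$ is the Poisson integral of the odd extension of $\phi$, so
$$\partial_\sigma u-i\partial_tu=\frac{2a}{\pi i}\log\frac{2az-1}{2az+1}.$$
Therefore
$$d\mu=\frac{2a}{\pi^2}\log\left|\frac{1+2a\sigma}{1-2a\sigma}\right|d\sigma,\qquad X(t)=\frac{2a}\pi\arctan\frac1{2a|t|}.$$

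*Finite range.* Here $E=(0,1]$ and $\phi(\sigma)=2a\sigma$. Then $u=2a\operatorname{Re}(z-\sqrt{z^2-1})$, and
$$d\mu=\frac{2a\sigma\,d\sigma}{\pi\sqrt{1-\sigma^2}}\ \text{ on }(0,1),\qquad X(t)=a\left(1-\frac{|t|}{\sqrt{1+t^2}}\right).$$

In both cases $\{X<x\}=\{|t|>k\}$, where $1/(2kN)=h(x)$. So $\mathcal B(x)=B_{s,p}(Nh(x))^s$, and Theorem 1.4(b) implies (1.4).

Moreover, $X(t)=a-\gamma|t|+o(t)$ near $0$, with $\gamma=4a^2/\pi$ and $\gamma=a$ respectively. In both theorems,
$$\delta^2=\frac{\beta\gamma\log N}{\pi N}.$$
Section 6 uses three more properties of these examples:
$$2a\sigma-u(\sigma+it)=2\gamma\sigma|t|(1+o(1))\quad\text{as }z\to0, \tag{3.3}$$
$$d\mu/d\sigma\ge2\gamma\sigma/\pi\quad\text{for small }\sigma, \tag{3.4}$$
$$\mu([\sigma-v\sigma,\sigma+v\sigma])\le C\sigma^2v^{1/2},\qquad\sigma>0,\quad0<v\le1. \tag{3.5}$$
The first follows by reflection, since its left side is harmonic in the quadrant and vanishes on both axes near $0$. The others are read off from the densities.

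Finally, we deduce Theorem 1.1 from Theorem 1.4(a). Decrease $a$ slightly, let $E$ be the given ray and its conjugate, and let $\phi=\min(2a\sigma,1)$. For large $\kappa_0$, (1.6) holds for all $N$. In the angle between $E$ and the imaginary axis, $u$ dominates the bounded harmonic function with boundary values $\phi$ and $0$. The opening is at most $\pi/2$, so that function is $2a\sigma+O(|z|\sigma)$ near $0$. Hence $X(0)=a$, and we let $N\to\infty$.

## 4. Upper bounds: the interior

The upper bounds in Theorem 1.4 rest on the smallness of the low frequencies of $d$. Let $\chi(D/\lambda)$ be the operator that multiplies $\hat g(t)$ by $\chi(t/\lambda)$. Fix an even real $\chi_0\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and write $P_\lambda=\chi_0(D/\lambda)$.

The operator $J(1-P_\lambda)$ is convolution with $\Psi(\lambda\,\cdot)$, where $\Psi$ is bounded and rapidly decreasing. Its norm on $L^p$ is therefore at most $C/\lambda$.

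PROPOSITION 4.1. *Let $0<y<y'<X(0)$ and $\chi\in C_c^\infty(\{X>y\})$. If (1.6) holds, then*
$$\|\chi(D/N)d\|_{p,y}\le CN^{-1}\|d\|_{p,y'}+O(N^{-\infty}).$$

*Proof.* Our kernels decay rapidly on the scale $1/N$, and $\|d\|_1+\|f\|_1\le C$. So values of $d$ or $f$ at a fixed positive distance contribute $O(N^{-\infty})$.

By (3.1) and compactness, there are $y_1>y$ and $\sigma_0>0$ such that $u(\sigma+it)\ge2y_1\sigma$ for $\sigma\le\sigma_0$ and $t\in\operatorname{supp}\chi$. By (3.2) and Lemma A.2.1, both $\chi(D/N)f$ and $J\chi(D/N)f$ are $O(N^{-\infty})$ on $(0,y)$.

Take $y<y''<y'$, and $c>0$ with $X>y''$ on $[-c,c]$. The preceding argument shows that $JP_{cN}f=O(N^{-\infty})$ on $(0,y'')$. Thus
$$\|Jf\|_{p,y''}\le CN^{-1}\|f\|_{p,y'}+O(N^{-\infty}).$$
By Theorem 1.5, $\|f-d\|_{p,y''}\le CN^{-1}\|d\|_{p,y'}+O(N^{-\infty})$. Now apply $\chi(D/N)$ to $d=f-(f-d)$. □

*Proof of Theorem 1.4(a).* For small $c$, Proposition 4.1 gives $\|P_{cN}d\|_{1,x}\le C/N$. Also $\|d-P_{cN}d\|_1\le C\omega(1/N)$, since $\omega(v/N)\le(1+v)\omega(1/N)$. □

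*Proof of the upper bound in Theorem 1.4(b).* We may assume $x<X(0)$. By (1.1) and (1.3), $\|d\|_p\le C$. Lemma A.2.2 with $\lambda=cN$, $c$ small, and Proposition 4.1 give
$$\|d\|_{p,y}\le CN^{-1}\|d\|_{p,y'}+CN^{-s},\qquad y<y'<X(0).$$
After $s$ iterations,
$$\|d\|_{p,y}\le CN^{-s}\quad\text{for each }y<X(0). \tag{4.1}$$

Given a large $\Lambda$, choose $\eta\in(0,x)$ with $X>\eta$ on $[-\Lambda,\Lambda]$. The same two results with $\lambda=\Lambda N$ give
$$\|d\|_{p,\eta}\le(C\Lambda^{-s}+o(1))N^{-s}, \tag{4.2}$$
with $C$ independent of $\Lambda$.

Let $x<x'<x''<X(0)$. Take $\xi\in C_c^\infty(0,x')$ with $0\le\xi\le1$ and $\xi=1$ on $[\eta,x]$. By (4.1) and interpolation, $\|(\xi d)^{(s)}\|_p\le1+o(1)$.

Take an even real $\chi\in C_c^\infty(\{X>x'\})$ equal to $1$ near $\{X\ge x''\}$, and put $P=\chi(D/N)$. The commutator $[P,\xi]$ has norm $O(1/N)$ on $L^p$. Applied to $d1_{(x'',a)}$, it gives $O(N^{-\infty})$. So Proposition 4.1 and (4.1) yield
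$$\|P\xi d\|_p=O(N^{-s-1}).$$
The same argument with $t^s\chi(t)$ in place of $\chi$ yields $\|(P\xi d)^{(s)}\|_p=O(1/N)$.

Hence $g=(1-P)\xi d$ obeys $\|g^{(s)}\|_p\le1+o(1)$. Its transform is smooth and supported in $N\{X<x''\}$. Convolving $g$ with a nonnegative band-limited Schwartz approximate identity and rescaling, we find
$$\|g\|_p\le\mathcal B(x'')N^{-s}\|g^{(s)}\|_p.$$
With (4.2), this gives $\limsup N^s\Omega(x)\le\mathcal B(x'')+C\Lambda^{-s}$. Let $\Lambda\to\infty$ and $x''\downarrow x$. □

## 5. Lower bounds: the interior

We now fix $q_1$ and look for $q_2=q_1^\circ+d$, with $d\in L^2(0,a)$ real and small. Write $\mathcal A(d)$ for the restriction of $A_2-A_1$ to $(0,a)$, and put $\mathcal N(d)=\mathcal A(d)-d$. Functions on $\mathbb R$ are restricted to $(0,a)$ when used as perturbations. By (2.4),
$$|\mathcal N(d)-\mathcal N(\tilde d)|\le CJ|d-\tilde d|. \tag{5.1}$$

Taking the supremum over the test points in (1.6), define
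$$[g]=\sup e^{N\phi(\kappa/N)}\left|\int_0^ag(y)e^{-2\kappa y}dy\right|.$$
For $g\in L^2(0,\infty)$, replacing $\int_0^a$ by $\int_0^\infty$ changes $[g]$ by at most $\|g\|_2$. Lemma A.1.1, (2.1), and (2.4) give, at test points,
$$|m_1-m_2|\le\big(\tfrac12+[\mathcal A(d)]+C\|d\|_1\big)e^{-N\phi(\kappa/N)}.$$
So $q_2$ obeys (1.1), (1.2), and (1.6) for large $N$, provided that
$$\|d\|_2\to0,\qquad[\mathcal A(d)]\to0. \tag{5.2}$$

Since $q_1$ is only integrable, $\mathcal N(d)$ may be rough. The next lemma cancels the effect of a rough term on the data by a smooth change of $d$. Put $\vartheta=(\frac12-\frac1p)_+$.

LEMMA 5.1. *Let $d_0,r_0\in L^2(0,a)$ be real and sufficiently small. Suppose $r_0=0$ on $(0,\eta)$, where $0<\eta\le1$. Then there is a real $d$ with*
$$\|d-d_0\|_2+[\mathcal A(d)-\mathcal A(d_0)+r_0]\le C\|r_0\|_2,$$
$$\|(d-d_0)^{(i)}\|_{p,a}\le CN^{1/4}(N/\eta)^{i+\vartheta}\|r_0\|_2,\qquad0\le i\le s.$$
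*The required smallness and the constant $C$ are independent of $\eta$ and of $N\ge1$.*

*Proof.* Take an even real $\psi\in C_c^\infty(-1,1)$ with $0\le\hat\psi\le\hat\psi(0)=1$. Put $\Lambda_j=2^jKN/\eta$, with $K$ a large constant. Let $Q_j$ multiply Laplace transforms by
$$\big(1-\mathcal L\psi(\kappa/\Lambda_j)\big)^{\lceil N\rceil}.$$
Both $Q_j$ and $1-Q_j$ are contractions on $L^2(\mathbb R)$, and they enlarge supports by at most $2^{1-j}\eta/K$. On $(0,a)$, define
$$d_{j+1}=d_j-(1-Q_j)r_j,\qquad r_{j+1}=\mathcal N(d_{j+1})-\mathcal N(d_j).$$

In the norm $\|e^{-\lambda y}g\|_2$, the map $\mathcal N$ has Lipschitz constant $C/\lambda$ by (5.1). If $K\ge2\lambda$, the norm of $1-Q_j$ is bounded by an absolute constant, as one sees by cutting the line into intervals of length $1/\lambda$. For a large fixed $\lambda$, it follows inductively that the $d_j$ stay small and
$$\|r_j\|_2\le C4^{-(s+1)j}\|r_0\|_2.$$
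Thus $d_j$ converges to some $d$, and
$$\mathcal A(d)-\mathcal A(d_0)+r_0=\sum_jQ_jr_j\quad\text{on }(0,a).$$

For $K\ge8$, (5.1) shows that every $Q_jr_j$ is supported in $[\eta/2,\infty)$. Put $\Phi=\sup\phi$. At a test point with $\operatorname{Re}\kappa\ge N\Phi/\eta$, the support gives $|\mathcal LQ_jr_j|\le e^{-N\Phi}\|r_j\|_2$. At the other test points, $|\kappa|/\Lambda_j\le\Phi/(K\cos\theta)$. For large $K$, this makes $|1-\mathcal L\psi(\kappa/\Lambda_j)|\le e^{-\Phi}$, so the same bound holds. This proves the first estimate.

The Fourier symbol of $1-Q_j$ is at most $\min(1,2N\hat\psi(t/\Lambda_j))\le(2N\hat\psi(t/\Lambda_j))^{1/4}$. The Hölder and Hausdorff–Young inequalities give
$$\|((1-Q_j)r_j)^{(i)}\|_{p,a}\le CN^{1/4}\Lambda_j^{i+\vartheta}\|r_j\|_2.$$
Summing over $j$ proves the second estimate. □

LEMMA 5.2. *Let $\Gamma\subset\mathbb R\setminus\{0\}$ be compact and $\eta>0$. There is a finitely supported symmetric positive measure $\nu$ on $\mathbb H$ such that $G\nu+2\eta\operatorname{Re}z\ge\phi$ on $E$ and $X_\nu\le X+3\eta$ on $\Gamma$.*

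*Proof.* For $|z|\le r$, we have $G(z,r)\ge\operatorname{Re}z/(4r)$. So a mass $8ar$ at $r$ has potential at least $\phi$ there. For small $r$, it contributes at most $\eta$ to $X_\nu$ on $\Gamma$, and also $2\eta\operatorname{Re}z\ge\phi$ for $|z|\ge1/r$.

It remains to treat the compact set $E_r=E\cap\{r\le|z|\le1/r\}$. Its subset where $G\mu<\phi$ is polar. Choose a symmetric compactly supported $\mu_1$ whose potential is infinite on that subset, scaled so that $X_{\mu_1}\le\eta$.

Truncation and Riemann sums give finitely supported symmetric measures $\nu_n\to\mu+\mu_1$ vaguely, with $X_{\nu_n}\le X+2\eta$ on $\Gamma$. The kernel $G$ is nonnegative and lower semicontinuous, so $\liminf G\nu_n(z_n)\ge\phi(z)$ whenever $z_n\to z\in E_r$. By compactness and upper semicontinuity, $G\nu_n+2\eta\operatorname{Re}z\ge\phi$ on $E_r$ for large $n$. Add the mass at $r$ to such a $\nu_n$. □

For an inner function $\Theta$ on $\mathbb H$ that is real on $(0,\infty)$, let $T$ multiply $\hat g(t)$ by $\Theta(it)$. Then $T$ is unitary, preserves real functions, and maps $L^2(0,\infty)$ into itself, with $\mathcal LTg=\Theta\mathcal Lg$ there.

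*Proof of the lower bound in Theorem 1.4(b).* Let $g$ be as in the definition of $\mathcal B(x)$, with $\|g^{(s)}\|_p<1$. Choose $\eta\in(0,1)$ with $X\le x-8\eta$ on $\Gamma=\operatorname{supp}\hat g$. Let the measure of Lemma 5.2 have masses $w_j$ at $\zeta_j$, and put
$$\Theta(\kappa)=e^{-2\eta\kappa}\prod_j\left(\frac{\kappa-N\zeta_j}{\kappa+N\bar\zeta_j}\right)^{\lceil Nw_j\rceil}.$$
Then $|\Theta(\kappa)|\le e^{-N\phi(\kappa/N)}$ on $NE$. Also $\Theta(iNt)=e^{-2iNS(t)}$, where each derivative of $S$ is bounded uniformly in $N$, and for large $N$,
$$S'=\eta+X_\nu+O(1/N)\le x-3\eta\quad\text{on }\Gamma.$$

Let $g_N(y)=N^{1/p-s}g(N(y-x+\eta))$. We have
$$T^{-1}g_N(y)=\frac{N^{1/p-s}}\pi\int\hat g(t)e^{2iN[t(y-x+\eta)+S(t)]}\,dt.$$
The derivative of the bracket is at most $y-2\eta$. Take a smooth real $\xi$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[\eta,\infty)$. Repeated integration by parts shows that $(1-\xi)T^{-1}g_N=O(N^{-\infty})$ in the Schwartz space.

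Put $d_0=T\xi T^{-1}g_N$. Each derivative of $\Theta(it)$ is uniformly bounded, so $d_0-g_N=O(N^{-\infty})$ in the Schwartz space. Moreover, $d_0$ is supported in $[\eta,\infty)$, and $[d_0]\le2\|d_0\|_2\to0$.

Since $\hat g$ vanishes near $0$, $Jg$ is a Schwartz function. By Theorem 1.5, $r_0=\mathcal N(d_0)$ vanishes on $(0,\eta)$ and obeys $\|r_0\|_2\le CN^{1/p-s-3/2}$. Lemma 5.1 now gives a $d$ satisfying (5.2), with
$$\|(d-g_N)^{(i)}\|_{p,a}=O(N^{i-s-1/4}),\qquad0\le i\le s.$$
So (1.3) holds for large $N$, and $N^s\|d\|_{p,x}\to\|g\|_p$. Take the supremum over $g$. □

## 6. The boundary layer

Here we prove (1.5) for the two explicit profiles. Both directions use the function
$$W(z)=\operatorname{Re}\int_0^z\sqrt{1-\zeta^2}\,d\zeta=\tfrac12\operatorname{Re}\big(z\sqrt{1-z^2}+\arcsin z\big).$$
It is harmonic in $\mathbb H\setminus[1,\infty)$, vanishes on $i\mathbb R$, and equals $\pi/4$ on $[1,\infty)$. Since $\partial_\sigma W=\operatorname{Re}\sqrt{1-z^2}\ge|t|$,
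$$\sigma|t|\le W(z)\le\sigma\sqrt{1+|z|^2}. \tag{6.1}$$
The difference $W-\sigma|t|$ is bounded and vanishes on $i\mathbb R$. So it is the Green potential of its Riesz measure,
$$d\nu_1=\pi^{-1}\Big(\sigma-\sqrt{(\sigma^2-1)_+}\Big)d\sigma.$$
Consequently,
$$G\nu_1\le\frac\pi4\ \text{ on }(0,\infty),\qquad\int\frac{d\nu_1}\sigma=\frac12. \tag{6.2}$$

*Proof of the upper bound in (1.5).* Fix $\eta\in(0,1)$ and put
$$\mathcal E=\|f\|_p+\delta^s,\qquad Y(\kappa)=\frac{e^{2a\kappa}\mathcal Lf(\kappa)}{\mathcal E\delta^{1-1/p}},\qquad\ell=\frac\beta2\log N,\qquad c=\frac{2\gamma(1+\eta)}N.$$
Define $\rho>0$ by $\pi c\rho^2/4=\ell$. Then $c\rho=2\sqrt{1+\eta}\,\delta$, while $\rho\delta\to\infty$ and $\rho=o(N)$.

Hölder's inequality gives $|Y|\le1$ on $\operatorname{Re}\kappa=-1/\delta$. We also have $\|f\|_1\le C$ and $\delta^{-\beta}=o(e^\ell)$. So by (3.2) and (3.3), there is an $r>0$ such that for large $N$,
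$$\log|Y(\kappa)|\le\ell+c(\operatorname{Re}\kappa)_+|\operatorname{Im}\kappa|,\qquad|\kappa|\le2rN.$$

Put $\zeta=\kappa+1/\delta$. Let $\varpi$ be the harmonic measure of the arc in the half-disc $\{\operatorname{Re}\zeta>0,\ |\zeta|<rN\}$. The last two bounds and (6.1) show that
$$\log|Y|\le c\rho^2W(\zeta/\rho)+\ell\varpi(\zeta)$$
on the diameter, on the arc, and on the slit $[\rho,rN)$. By the maximum principle, this holds throughout the half-disc.

Fix $\Lambda\ge1$. For $|\zeta|\le3\Lambda/\delta$, we have $\zeta/\rho\to0$ and $\ell\varpi\le C\ell\operatorname{Re}\zeta/N=o(\delta)\operatorname{Re}\zeta$. By (6.1), $\log|Y|\le2(1+\eta)\delta\operatorname{Re}\zeta$ there for large $N$. Write $y_j=a-(1+j\eta)\delta$. We have shown that
$$|\mathcal Lf(\kappa)|\le e^4\mathcal E\delta^{1-1/p}e^{-2y_1\operatorname{Re}\kappa},\qquad0\le\operatorname{Re}\kappa\le\Lambda/\delta,\quad|\operatorname{Im}\kappa|\le\Lambda/\delta.$$

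Let $P=P_{\Lambda/\delta}$. Lemma A.2.1 with $n=3$ gives
$$\|Pf\|_{p,y_2}\le C\Lambda^{-2}\mathcal E,\qquad\|JPf\|_{p,y_2}\le C\delta\mathcal E,$$
with $C$ independent of $\Lambda$. Also $\|J(1-P)f\|_p\le C\delta\mathcal E$, and
$$\|Jf\|_{p,a}\le\|Jf\|_{p,y_2}+(a-y_2)\|f\|_p.$$
Theorem 1.5 therefore yields $\|f-d\|_p\le C\delta\mathcal E$. Lemma A.2.2 now gives $\|d\|_{p,y_2}\le C(\Lambda^{-1}+\delta)\mathcal E$. Since $\Lambda$ is arbitrary,
$$\|d\|_{p,y_2}=o(\mathcal E).$$

Interpolating with (1.3) on $(y_3,y_2)$, we get $\delta^j\|d^{(j)}\|_{L^p(y_3,y_2)}=o(\mathcal E)$ for $j<s$. So at some point $y_*$ of that interval,
$$\sum_{j<s}\delta^{j+1/p}|d^{(j)}(y_*)|=o(\mathcal E).$$
Taylor's formula at $y_*$ gives
$$\|d\|_{p,a-\tau\delta}\le V_{s,p}(1+3\eta-\tau)_+^s\delta^s+o(\mathcal E).$$
The case $\tau=0$, together with $\|f-d\|_p=o(\mathcal E)$, shows that $\mathcal E=O(\delta^s)$. Let $\eta\downarrow0$. □

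*Proof of the lower bound in (1.5).* We may assume $\tau<1$. We construct an inner function, solve the linear problem with it, and then correct for $\mathcal N$.

*Step 1.* This time put
$$\ell=\beta\log\frac{\sqrt N}{\log N},\qquad c=\frac{2\gamma}N,\qquad\frac{\pi c\rho^2}4=\ell.$$
Then $e^\ell=o(\delta^{-\beta})$ and $c\rho/2=(1+o(1))\delta$.

Let $\mu_N=N\mu(\cdot/N)$, and let $\nu$ be the restriction of $c\rho^2\nu_1(\cdot/\rho)$ to $(0,rN)$. For a small fixed $r$, (3.4) shows that $\mu^*=\mu_N-\nu$ is a positive measure. By (6.2),
$$G\mu^*(\kappa)\ge N\phi(\kappa/N)-\ell\ \text{ on }NE,\qquad\int\frac{d\mu^*}\sigma=a-(1+o(1))\delta. \tag{6.3}$$

For each integer $j\ge1$ not exceeding the total mass, choose $\kappa_j$ with $\mu^*((0,\kappa_j])=j$. By (3.5), $\mu^*((0,\sigma])\le C\sigma^2/N$. Hence
$$\kappa_j\ge C^{-1}\sqrt{Nj},\qquad\sum_j\kappa_j^{-n}\le C_nN^{-n/2}\quad(n\ge3). \tag{6.4}$$

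These points divide $(0,\infty)$ into cells of mass at most $1$. Let $I$ be the cell containing a given $\kappa>0$. On every other cell, $G(\kappa,\cdot)$ is largest at the endpoint nearer to $\kappa$. So, by (3.5),
$$\begin{aligned}G\mu^*(\kappa)-\sum_jG(\kappa,\kappa_j)&\le\int_IG(\kappa,\sigma)\,d\mu^*(\sigma)\\&\le2+\int_2^\infty\min\big(1,C\kappa^2N^{-1}e^{-v/2}\big)dv\le2+2c_0\kappa,\end{aligned}$$
where $c_0=CN^{-1/2}$. The inner function
$$\Theta(\kappa)=e^{-2c_0\kappa}\prod_j\frac{\kappa_j-\kappa}{\kappa_j+\kappa}$$
therefore obeys
$$|\Theta(\kappa)|\le e^{\ell+2}e^{-N\phi(\kappa/N)}\quad\text{on }NE. \tag{6.5}$$
The product converges because $\sum1/\kappa_j\le\int d\mu^*/\sigma$.

Write $\Theta(it)=e^{-2iS(t)}$, with $S(t)=c_0t+\sum\arctan(t/\kappa_j)$. The counting function of the $\kappa_j$ differs from $\mu^*((0,\sigma])$ by at most $\min(1,C\sigma^2/N)$. Integration by parts gives, uniformly in $t$,
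$$S'(t)=\int\frac{\sigma\,d\mu^*(\sigma)}{\sigma^2+t^2}+O(N^{-1/2}).$$
In particular, by (6.3),
$$S'(0)=a-(1+o(1))\delta,\qquad S'(t)\le X(t/N)+CN^{-1/2}. \tag{6.6}$$

*Step 2.* Take a real $g\in C_c^\infty(0,\infty)$ with $\|g^{(s)}\|_{p,1}<1$. Put $g_\delta(y)=\delta^{s-1/p}g(y/\delta)$ and $f_0=Tg_\delta$. Then $f_0$ is supported in $[c_0,\infty)$. By (6.5),
$$[f_0]\le e^{\ell+2}\delta^\beta\|g\|_1+\|g_\delta\|_2\to0.$$

The function $\delta^{1/p-s}f_0(S'(0)+\delta y)$ has transform $\hat g\,e^{2i\varphi}$, where $\varphi(t)=S'(0)t/\delta-S(t/\delta)$. We have $\varphi(0)=\varphi'(0)=\varphi''(0)=0$. By (6.4), each higher derivative of $\varphi$ tends uniformly to zero. So this rescaled function converges to $g$ in the Schwartz space. With (6.6), it follows that
$$\|f_0^{(s)}\|_{p,a}\to\|g^{(s)}\|_{p,1},\qquad\delta^{-s}\|f_0\|_{p,a-\tau\delta}\to\|g\|_{p,1-\tau}. \tag{6.7}$$
If we put $L=N^{1/(12s+24)}$, it also follows that
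$$\|Jf_0\|_{2,a}\le C\delta^{\beta+1/2},\qquad\|Jf_0\|_{2,a-L\delta}=O(N^{-\infty}). \tag{6.8}$$

*Step 3.* Take a nonnegative $\psi\in C_c^\infty(0,1)$ with integral $1$, and a large fixed integer $n$. Let $Q$ multiply Laplace transforms by
$$\Pi(\kappa)=\big(1-\mathcal L\psi(\delta\kappa/L^3)\big)^n.$$
This operator has norm at most $2^n$ on each $L^2(0,y)$. By (5.1), the equation
$$r=\mathcal N(f_0-(1-Q)r)$$
is of Volterra type. Picard iteration and Theorem 1.5 give a solution on $(0,a)$ with
$$\|r\|_{2,y}\le C\|\mathcal N(f_0)\|_{2,y}\le C\|Jf_0\|_{2,y},\qquad y\le a. \tag{6.9}$$
For $d_0=f_0-(1-Q)r$, we have $\mathcal A(d_0)=f_0+Qr$ on $(0,a)$. By Young's inequality and (6.8),
$$\|(d_0-f_0)^{(i)}\|_{p,a}\le C(L^3/\delta)^{i+\vartheta}\delta^{\beta+1/2}=o(\delta^{s-i}),\qquad0\le i\le s. \tag{6.10}$$

We next show that $Qr$ is very close to $TL^2(0,\infty)$. Let $\sigma=1/(L\delta)$, which is $o(\sqrt N)$. By (6.4), $\Theta$ has no zeros or poles in $|\operatorname{Re}\kappa|\le\sigma$, and $|(\log\Theta)'''|\le CN^{-3/2}$ there. Since $\log|\Theta|$ is odd in $\operatorname{Re}\kappa$, Taylor's formula shows that $1/\Theta$ is bounded in this strip and that
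$$-\log|\Theta(\sigma+it)|=2\sigma S'(t)+O(1).$$
For $|t|\le L^2/\delta$, we have $|\Pi(\sigma+it)|\le CL^{-n}$. For $|t|\ge L^2/\delta$, (6.6) gives $\sigma(a-S'(t))\ge L/(C\log N)$. For all $t$, it gives $\sigma(S'(t)-a)\le C$. Therefore
$$e^{-2\sigma(a-L\delta)}\,|\Pi/\Theta|\le CL^{-n}\quad\text{on }\operatorname{Re}\kappa=\sigma.$$
Put $\tilde r=r1_{(a-L\delta,a)}$. Plancherel's theorem on that line yields
$$\|T^{-1}Q\tilde r\|_{L^2(-\infty,0)}\le\|e^{-2\sigma y}T^{-1}Q\tilde r\|_2\le CL^{-n}.$$

Let $v=T1_{(0,\infty)}T^{-1}Q\tilde r$. By (6.5), $[v]\le Ce^\ell\delta^{\beta+1/2}\to0$. By (6.8), (6.9), and the last display, $r_0=(Qr-v)1_{(0,a)}$ vanishes on $(0,c_0)$ and has $L^2$ norm at most $CL^{-n}$. Moreover,
$$\mathcal A(d_0)-r_0=f_0+v\quad\text{on }(0,a).$$

Apply Lemma 5.1 with $\eta=c_0$. If $n$ is large enough, we obtain a $d$ satisfying (5.2), with $\|(d-d_0)^{(i)}\|_{p,a}=o(\delta^s)$ for $i\le s$. By (6.7) and (6.10), condition (1.3) holds for large $N$, and
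$$\liminf\delta^{-s}\Omega(a-\tau\delta)\ge\|g\|_{p,1-\tau}.$$
The supremum of the right side over $g$ is $V_{s,p}(1-\tau)^s$. □

## 7. Complements and open questions

1. The depth $a$ in Theorems 1.2 and 1.3 cannot be exceeded. By (2.4) and Lemma A.1.1, a perturbation of $q_1^\circ$ that is supported in $(a,R)$ and small in $L^1$ satisfies (1.6) for all $N$ at once.

2. If $E\subset(0,\infty)$ and $\mu\ne0$, then $X$ is strictly decreasing in $|t|$. So Theorem 1.4(b) gives a limit at every $x<X(0)$. For complex $E$, we have not determined what happens at a jump of $\mathcal B$.

3. The boundary layer has been found only for the two explicit profiles. Its width on a nonreal ray remains to be determined, since (3.3) depends on the right angle between $E$ and the imaginary axis.

## Appendix 1: Uniform localization

We need a uniform version of [12, Theorem A.1.1].

LEMMA A.1.1. *There is $\kappa_*=\kappa_*(a,R,M,\theta)\ge M+1$ with the following property. If $\kappa\in\Sigma$ and $\operatorname{Re}\kappa\ge\kappa_*$, then $q^\circ$ obeys (1.2). If $q$ also obeys (1.2), then*
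$$|m(-\kappa^2;q)-m(-\kappa^2;q^\circ)|\le\tfrac12e^{-2a\operatorname{Re}\kappa}.$$

*Proof.* The spectrum for $q^\circ$ lies in $[-M^2,\infty)$, and $\operatorname{dist}(-\kappa^2,[0,\infty))\ge(\operatorname{Re}\kappa)^2$. This proves the first claim.

Let $\mathsf c,\mathsf s$ be the solutions at energy $z$ with initial data $(1,0)$ and $(0,1)$. Put $w=\mathsf c+m\mathsf s$ and $g(z)=\mathsf s(R)w(R)$. With all solutions evaluated at $R$,
$$m+\frac{\mathsf c}{\mathsf s}=\frac g{\mathsf s^2},\qquad-\frac1g=\frac{w'}w-\frac{\mathsf s'}{\mathsf s}.$$
Both $w'/w$ and $-\mathsf s'/\mathsf s$ are Herglotz functions. So $g$ is Herglotz, and
$$|g(i)|\le\frac{|\mathsf s(R,i)|^2}{\int_0^R|\mathsf s(y,i)|^2dy}\le C(R,M).$$
Here we used the Volterra equation, which gives $\mathsf s(y,i)=y+O(y^2)$ uniformly.

The representing measure of $g$ is carried by $\operatorname{spec}H$. Under (1.2), the Herglotz representation thus gives $|g(z)|\le C(1+|z|^2)$. The Volterra equation also gives $|\mathsf s(R,-\kappa^2)|\ge e^{R\operatorname{Re}\kappa}/(4|\kappa|)$ for large $\kappa\in\Sigma$. Hence
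$$|m+\mathsf c/\mathsf s|\le C|\kappa|^6e^{-2R\operatorname{Re}\kappa}.$$
The quotient $\mathsf c/\mathsf s$ is the same for $q$ and $q^\circ$, and $R>a$. The lemma follows. □

## Appendix 2: Two lemmas on frequency cutoffs

LEMMA A.2.1. *Let $f\in L^1(0,a)$, $\chi\in C_c^\infty(\mathbb R)$, and $\lambda>0$. Suppose*
$$|\mathcal Lf(\lambda(\sigma+it))|\le Ke^{-2y_1\lambda\sigma},\qquad0<\sigma\le\sigma_0,\quad t\in\operatorname{supp}\chi.$$
*Then for $y<y_1$ and every integer $n\ge1$,*
$$|\chi(D/\lambda)f(y)|\le C(\chi,\sigma_0,n)\,K\lambda^{1-n}(y_1-y)^{-n}.$$

*Proof.* Take a smooth $\xi$ equal to $1$ near $0$ and vanishing for $\sigma\ge\sigma_0$. The function
$$\tilde\chi(\sigma+it)=\xi(\sigma)\sum_{j<n}\chi^{(j)}(t)\frac{(-i\sigma)^j}{j!}$$
obeys $|\bar\partial\tilde\chi|\le C\sigma^{n-1}$. Apply Stokes' theorem to
$$\chi(D/\lambda)f(y)=\frac\lambda\pi\int\tilde\chi(it)\,\mathcal Lf(i\lambda t)\,e^{2i\lambda ty}\,dt.$$
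This bounds it by $CK\lambda\int_0^\infty\sigma^{n-1}e^{-2\lambda\sigma(y_1-y)}d\sigma$. □

LEMMA A.2.2. *There is $C=C(s,\chi_0)$ such that for $d\in W^{s,p}(0,a)$, extended by zero, and $C/\lambda\le y<a$,*
$$\|d\|_{p,y}\le C\|P_\lambda d\|_{p,y}+C\lambda^{-s}\big(\|d^{(s)}\|_{p,a}+(a-y)^{-s}\|d\|_{p,a}\big).$$

*Proof.* By scaling, take $\lambda=1$. Write $P=P_1$ and $K=\|d^{(s)}\|_{p,a}$. Extend $d$ to a function $\tilde d$ on $\mathbb R$ using its Taylor polynomials of degree $s-1$ at $0$ and at $a$. On $(0,a)$,
$$d=Pd+(1-P)\tilde d+P(\tilde d-d).$$
Since $P$ reproduces polynomials, the middle term is the convolution of $\tilde d^{(s)}$ with a bounded, rapidly decreasing kernel. Its norm is at most $CK$.

The Taylor coefficients are at most $C(\|d\|_{p,1}+K)$ at $0$, and at most $C(\|d\|_{p,a}+K)$ at $a$. So for $1\le t<y$,
$$\|d\|_{L^p(t,y)}\le\|Pd\|_{p,y}+CK+Ct^{-1}\|d\|_{p,y}+C(a-y)^{-s}\|d\|_{p,a}.$$
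If $y\ge(s+1)t$, the $s$-th difference with step $t$ gives
$$\|d\|_{p,t}\le2^s\|d\|_{L^p(t,y)}+t^sK.$$
Combine the two inequalities, and fix $t$ large enough to absorb the term $Ct^{-1}\|d\|_{p,y}$. □

## References

[1] D. H. Armitage and S. J. Gardiner, *Classical Potential Theory*, Springer, London, 2001.

[2] C. Bennewitz, A proof of the local Borg–Marchenko theorem, *Comm. Math. Phys.* **218** (2001), 131–132.

[3] T. Daudé, N. Kamran, and F. Nicoleau, Stability in the inverse Steklov problem on warped product Riemannian manifolds, arXiv:1812.07235.

[4] T. Daudé, F. Macià, C. Meroño, and F. Nicoleau, Stable factorization of the Calderón problem via the Born approximation, arXiv:2402.06321.

[5] G. Debruyne and J. Vindas, Optimal Tauberian constant in Ingham's theorem for Laplace transforms, arXiv:1705.00667.

[6] T. Ganelius, *Tauberian Remainder Theorems*, Lecture Notes in Math. **232**, Springer, 1971.

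[7] F. Gesztesy and B. Simon, On local Borg–Marchenko uniqueness results, *Comm. Math. Phys.* **211** (2000), 273–287.

[8] L. Hörmander, A new proof and a generalization of an inequality of Bohr, *Math. Scand.* **2** (1954), 33–45.

[9] V. A. Marchenko and K. V. Maslov, Stability of the problem of recovering the Sturm–Liouville operator from the spectral function, *Math. USSR-Sb.* **10** (1970), 475–502.

[10] M. Marletta and R. Weikard, Weak stability for an inverse Sturm–Liouville problem with finite spectral data and complex potential, *Inverse Problems* **21** (2005), 1275–1290.

[11] J. G. McWhirter and E. R. Pike, On the numerical inversion of the Laplace transform and similar Fredholm integral equations of the first kind, *J. Phys. A* **11** (1978), 1729–1745.

[12] B. Simon, A new approach to inverse spectral theory, I. Fundamental formalism, *Ann. of Math.* **150** (1999), 1029–1057.
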